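\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[sort]{natbib}

\newcommand{\pos}{\mathrm{pos}}
\newcommand{\wel}{\mathrm{Wel}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\title{Robust Auto-bidding Guarantees from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reserve prices and additive boosts computed from inaccurate value signals protect both welfare and revenue when advertisers bid under return on spend constraints. These guarantees, due to Balseiro, Deng, Mao, Mirrokni and Zuo (2021), rest on a four-parameter lemma whose proof treats revenue and welfare separately and splits the welfare analysis into two cases. In this paper, we derive the lemma, with the same constants, from one inequality between a winner and her partner in the optimal allocation. Summing this inequality gives both guarantees at once. We also give short proofs of the facts about undominated bids that are needed to apply the lemma to VCG, GSP and first-price auctions.
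\end{abstract}

\section{Introduction}

An auto-bidder typically buys as much value as it can, provided that its total spend does not exceed its total value. Because this \emph{return on spend} constraint is imposed across auctions, a surplus earned in one auction can pay for overbidding in another. As a result, even the Vickrey--Clarke--Groves (VCG) auction may lose half of the optimal welfare \citep{abm,dmmz}.

\citet{bdmmz} showed that an auctioneer with approximate knowledge of the values can do better, by using this knowledge in reserve prices, in additive boosts, or in both. Their guarantees cover welfare and revenue, allow any mixture of value and utility maximizers, and do not require equilibrium. All of them come from one main lemma. The proof of that lemma develops four revenue estimates and combines them with three sets of weights: one for revenue, and one for each of two welfare regimes.

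In this paper, we give a simpler proof. Imagine that each winner pays a surcharge of $c$ times her value. If $c$ is large enough, the surcharge both tops up her reserve and repays her boost. The first effect lets her cover her own contribution to the optimum, and the second lets her cover the contribution of a bidder she has displaced. This gives
\begin{equation}\label{eq:master}
\rev+c\cdot\wel\ \ge\ a\cdot\wel(\opt)
\end{equation}
for explicit constants $a$ and $c$. Revenue is at most welfare by the bidders' constraints, and it is at least a fixed fraction of welfare by the reserves. Hence either quantity can be eliminated from \eqref{eq:master}, and the two eliminations are exactly the two bounds of the lemma.

\subsection{Our results}

We prove the main lemma of \citet{bdmmz} for all values of its parameters (Lemma~\ref{lem:main}), and then all the guarantees they derive from it (Table~\ref{tab:results}). The guarantees are theirs, and the contribution here is the proof, which uses no outside result. We do not revisit their tightness examples or experiments.

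\begin{table}[h]
\centering\small
\caption{Guaranteed fractions of $\wel(\opt)$ with $\gamma$-approximate signals, and the constants in \eqref{eq:master} that produce them. The starred row is for value maximizers who bid uniformly.}
\label{tab:results}
\begin{tabular}{lccccc}
\toprule
Auction & $a$ & $c$ & Welfare & Revenue & Corollary\\
\midrule
VCG, reserves & $1$ & $1-\gamma$ & $1/(2-\gamma)$ & $\gamma$ & \ref{cor:r}\\
VCG, boosts & $1/(1-\gamma)$ & $1/(1-\gamma)$ & $1/(2-\gamma)$ & -- & \ref{cor:b}\\
VCG, both & $1+\gamma$ & $1$ & $(1+\gamma)/2$ & $\gamma$ & \ref{cor:rb}\\
GSP, both$^*$ & $1+\gamma$ & $1$ & $(1+\gamma)/2$ & $\gamma$ & \ref{cor:gspu}\\
GSP or FPA, reserves & $\gamma$ & $0$ & $\gamma$ & $\gamma$ & \ref{cor:gsp}, \ref{cor:fpa}\\
\bottomrule
\end{tabular}
\end{table}

The analysis of undominated bids also becomes shorter. We show directly that a winner's price plus boost is at least the value plus boost of any bidder she excludes (Lemma~\ref{lem:vcg}). The argument changes one bid of one competitor, and it needs no assumption on the size of the boosts.

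\subsection{Related Work}

Bounding the optimum by welfare plus revenue is a standard method, found in the smoothness framework of \citet{st} and in the revenue covering of \citet{hht}. For auto-bidders it goes back to \citet{abm}. Charging the optimal bidders who lose to the VCG winners who replace them is also standard; see \citet{hr}.

The closest works are \citet{dmmz} and \citet{bdmmz}. The former handle boosts without reserves and bound only welfare. We take from them the decomposition of a position auction into layers, and the observation that each layer has as many wrong winners as wrong losers. The latter reuse both ideas, and a rescaled form of \eqref{eq:master} is reached in each of their two welfare cases. What we add is that \eqref{eq:master} holds pair by pair with no split into regimes, and that it already implies the revenue bound. The idea of raising a low bid to the value or to the reserve in a dominance argument is also taken from \citet{bdmmz}.

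Later work, surveyed in part by \citet{survey}, has gone in other directions. \citet{dgjlm} bound the welfare of individual bidders under reserves. \citet{cb} develop smoothness for simultaneous first-price auctions with reserves. \citet{dlpst} prove $\wel+\rev\ge\wel(\opt)$ for bidders who may win several slots, without reserves or boosts. \citet{agps} prove hardness results in the same signal model. We know of no later proof of the general lemma.

\section{Preliminaries}

\xhdr{Position Auctions.}
There are $n$ bidders and $m$ auctions. Auction $j$ has $s_j$ slots, with $\pos_{j,1}\ge\dots\ge\pos_{j,s_j}>\pos_{j,s_j+1}=0$. Slot $q$ is worth $v_{i,j}\pos_{j,q}$ to bidder $i$, where $v_{i,j}\ge0$. Her total value and payment are $\wel_i$ and $\rev_i$, and their sums over bidders are $\wel$ and $\rev$.

Put $d_{j,k}=\pos_{j,k}-\pos_{j,k+1}$ for $k\le s_j$, and call $(j,k)$ a \emph{layer} if $d_{j,k}>0$. In particular $(j,s_j)$ is a layer. The winner of slot $q$ is said to \emph{hold} the layers $(j,k)$ with $k\ge q$, whose weights $d_{j,k}$ add up to $\pos_{j,q}$. Let $O_{j,k}$ consist of the $\min(k,n)$ bidders with the highest values in auction $j$. All ties are broken by index. The optimal welfare is then
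\[
\wel(\opt)=\sum_{(j,k)}d_{j,k}\sum_{i\in O_{j,k}}v_{i,j}.
\]

\xhdr{Reserve Prices and Boosts.}
In auction $j$, bidder $i$ has a bid $b_{i,j}$, a reserve $r_{i,j}$ and a boost $z_{i,j}$, all nonnegative. Bidders are ranked by their \emph{scores} $b_{i,j}+z_{i,j}$. Reserves are lazy: the bidder of rank $q\le s_j$ takes slot $q$ if $b_{i,j}\ge r_{i,j}$, and otherwise the slot stays empty.

Let $S_{j,k}$ consist of the $\min(k,n)$ highest-ranked bidders, and let $t_{j,k}$ be the $(k+1)$-th highest score, or $0$ if there is none. The \emph{unit price} of layer $(j,k)$ for bidder $i$ is
\[
\pi_{i,j,k}=\max(t_{j,k}-z_{i,j},\ r_{i,j}).
\]
A bidder who wins no slot pays nothing. If $i$ wins slot $q$, she pays
\begin{itemize}
\item $\sum_{k=q}^{s_j}d_{j,k}\,\pi_{i,j,k}$ in VCG;\footnote{The displayed VCG formula in \citet{bdmmz} omits the last term, which would make a single slot free. Their proof uses the formula given here.}
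\item $\pos_{j,q}\,\pi_{i,j,q}$ in the generalized second-price auction (GSP);
\item $\pos_{j,q}\,b_{i,j}$ in the first-price auction (FPA).
\end{itemize}
Since $\pi_{i,j,k}\le\pi_{i,j,q}\le b_{i,j}$ for $k\ge q$, each of these payments is at most the next.

\xhdr{Inaccurate signals.}
Let $\gamma\in[0,1)$. Reserves are \emph{$\gamma$-approximate} if $\gamma v_{i,j}\le r_{i,j}<v_{i,j}$. Boosts are \emph{$\gamma$-approximate at scale $\nu$} if $\gamma\nu v_{i,j}\le z_{i,j}<\nu v_{i,j}$. When $v_{i,j}=0$ we take both to be $0$.

\xhdr{Bidders.}
Bidder $i$ has a parameter $\lambda_i\in[0,1]$. Her payoff is $\wel_i-\lambda_i\rev_i$ if her outcome is \emph{feasible}, meaning $\rev_i\le\wel_i$, and $-\infty$ otherwise. Value maximizers have $\lambda_i=0$ and utility maximizers have $\lambda_i=1$.

\xhdr{Solution Concept.}
One bid vector \emph{dominates} another if its payoff is at least as high against all competing bids and strictly higher against some. The set $\Theta$ consists of the profiles in which every bidder is feasible and undominated. A bid vector is \emph{uniform} if $b_{i,j}=\delta_iv_{i,j}$ for all $j$. The set $\Theta_u$ consists of the uniform profiles in which every bidder is feasible and is not dominated by another uniform vector.

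\section{Main Technical Lemma}\label{sec:main}

The following is Lemma 3.1 of \citet{bdmmz}, together with a variant of its third condition that is convenient in applications.

\begin{lemma}\label{lem:main}
Let $\alpha,\beta,\mu,\nu\ge0$, and suppose that the auctions and bids satisfy these conditions.
\begin{enumerate}
\item For all $i,j$, we have $r_{i,j}\ge\beta v_{i,j}$ and $\mu v_{i,j}\le z_{i,j}\le\nu v_{i,j}$.
\item The bidders in $S_{j,s_j}$ clear their reserves and receive the slots in order of score.
\item $b_{i,j}\ge\alpha v_{i,j}$ whenever $i\in O_{j,s_j}$.
\item Every payment is at least the VCG payment.
\item Every bidder is feasible.
\end{enumerate}
Then
\[
\rev\ge\min\Big(\frac{(\alpha+\mu)\beta}{\beta+\nu},\beta\Big)\wel(\opt),
\qquad
\wel\ge\frac{\alpha+\mu}{1+\max(\nu,\alpha+\mu-\beta)}\wel(\opt),
\]
where the revenue bound is read as $0$ if $\beta=0$. The same holds if condition 3 is replaced by
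\begin{enumerate}
\item[$3'$.] $\pi_{h,j,k}+z_{h,j}\ge(\alpha+\mu)v_{i,j}$ for every layer $(j,k)$, every $h\in S_{j,k}\setminus O_{j,k}$ and every $i\in O_{j,k}\setminus S_{j,k}$.
\end{enumerate}
\end{lemma}

Condition 2 spells out an assumption of the original proof, which takes the top $k$ slots to have $k$ winners. It cannot be dropped: a lone bidder with value and bid $1$ and reserve $2$ buys nothing. We verify it in every application. The complete proof of the lemma is in Appendix~\ref{app:main}.

\xhdr{Proof Sketch.}
Take $a=\alpha+\mu$ and $c=\max(\nu,a-\beta)$. In each layer, pair the winners with the optimal bidders, pairing a bidder with herself whenever possible. A winner's unit price plus $c$ times her value is at least $a$ times her partner's value. Summing gives \eqref{eq:master}, and $\beta\wel\le\rev\le\wel$ finishes the proof.

\section{Applications in Auctions}

Throughout this section, $r_{i,j}<v_{i,j}$ unless both are $0$. In each corollary, conditions 1, 4 and 5 of Lemma~\ref{lem:main} hold by definition, so only conditions 2 and 3 (or $3'$) need an argument.

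\subsection{VCG Auctions}\label{sec:vcg}

The next lemma is proved in Appendix~\ref{app:vcg}. It takes the place of the original claim that bidders with top values bid at least their values. That claim has degenerate exceptions, such as a lone bidder who bids her reserve.

\begin{lemma}\label{lem:vcg}
In VCG with arbitrary boosts, every $b\in\Theta$ satisfies the following.
\begin{enumerate}
\item[(a)] In each auction $j$, every bidder in $S_{j,s_j}$ clears her reserve.
\item[(b)] $\pi_{h,j,k}+z_{h,j}\ge v_{i,j}+z_{i,j}$ for every layer $(j,k)$, every $h\in S_{j,k}$ and every $i\notin S_{j,k}$.
\end{enumerate}
\end{lemma}

Part (a) is condition 2, and part (b) gives condition $3'$ with $\alpha=1$. It remains to choose the other parameters. Taking $(\beta,\mu,\nu)=(\gamma,0,0)$:

\begin{corollary}\label{cor:r}
In VCG with $\gamma$-approximate reserves and no boosts, every $b\in\Theta$ has $\wel\ge\frac1{2-\gamma}\wel(\opt)$ and $\rev\ge\gamma\wel(\opt)$.
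\end{corollary}

Taking $(\beta,\mu,\nu)=(0,\frac{\gamma}{1-\gamma},\frac1{1-\gamma})$:

\begin{corollary}\label{cor:b}
In VCG with no reserves and $\gamma$-approximate boosts at scale $\frac1{1-\gamma}$, every $b\in\Theta$ has $\wel\ge\frac1{2-\gamma}\wel(\opt)$.
\end{corollary}

Taking $(\beta,\mu,\nu)=(\gamma,\gamma,1)$:

\begin{corollary}\label{cor:rb}
In VCG with $\gamma$-approximate reserves and $\gamma$-approximate boosts at scale $1$, every $b\in\Theta$ has $\wel\ge\frac{1+\gamma}2\wel(\opt)$ and $\rev\ge\gamma\wel(\opt)$.
\end{corollary}

\subsection{Generalized Second-Price Auctions}\label{sec:gsp}

The two lemmas of this subsection are proved in Appendix~\ref{app:gsp}. We begin with uniform bidding.

\begin{lemma}\label{lem:gspu}
In GSP with $\lambda_i=0$ for all $i$, every $b\in\Theta_u$ satisfies (a) and (b) of Lemma~\ref{lem:vcg}.
\end{lemma}

All three VCG corollaries therefore carry over to this setting. The third reads as follows.

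\begin{corollary}\label{cor:gspu}
In GSP with $\lambda_i=0$ for all $i$, $\gamma$-approximate reserves and $\gamma$-approximate boosts at scale $1$, every $b\in\Theta_u$ has $\wel\ge\frac{1+\gamma}2\wel(\opt)$ and $\rev\ge\gamma\wel(\opt)$.
\end{corollary}

For general bidders, the reserves themselves bound the bids from below.

\begin{lemma}\label{lem:clear}
In GSP or FPA without boosts, every $b\in\Theta$ has $b_{i,j}\ge r_{i,j}$ for all $i,j$.
\end{lemma}

With $\gamma$-approximate reserves, this gives conditions 2 and 3 with $\alpha=\gamma$. Taking $(\beta,\mu,\nu)=(\gamma,0,0)$:

\begin{corollary}\label{cor:gsp}
In GSP with $\gamma$-approximate reserves and no boosts, every $b\in\Theta$ has $\wel\ge\rev\ge\gamma\wel(\opt)$.
\end{corollary}

\subsection{First-Price Auctions}

Lemma~\ref{lem:clear} also covers FPA, so the same parameters apply.

\begin{corollary}\label{cor:fpa}
In FPA with $\gamma$-approximate reserves and no boosts, every $b\in\Theta$ has $\wel\ge\rev\ge\gamma\wel(\opt)$.
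\end{corollary}

\section{Conclusion}

We have shown that the welfare and revenue guarantees of \citet{bdmmz} are two consequences of one inequality, which can be checked one winner at a time. The maximum in the welfare bound and the minimum in the revenue bound have the same source: the surcharge must be large enough both to repay a boost and to top up a reserve. Like the original results, the applications require reserves below values. It would be interesting to find an equally short analysis for signals that sometimes overestimate.

\appendix

\section{Missing Proofs of Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $a=\alpha+\mu$ and $c=\max(\nu,a-\beta)$. Fix a layer and drop its indices. Condition 3 implies $3'$, because $\pi_h+z_h\ge t\ge b_i+z_i\ge av_i$ for $i\in O\setminus S$.

Since $|S|=|O|$, there is a bijection $\sigma:S\to O$ that fixes $S\cap O$. Every $h\in S$ satisfies
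\[
\pi_h+cv_h\ \ge\ av_{\sigma(h)}.
\]
If $h\in O$, this follows from $\pi_h\ge\beta v_h$ and $\beta+c\ge a$. If $h\notin O$, it follows from $cv_h\ge z_h$ and condition $3'$. Multiply by the weight of the layer and sum over all $h\in S$ and all layers. By conditions 2 and 4, we get
\[
\rev+c\,\wel\ \ge\ a\,\wel(\opt).
\]

Condition 5 gives $\rev\le\wel$, and summing $\pi_h\ge\beta v_h$ gives $\beta\wel\le\rev$. Therefore
\[
(1+c)\,\wel\ge a\,\wel(\opt)
\qquad\text{and}\qquad
(\beta+c)\,\rev\ge a\beta\,\wel(\opt).
\]
These are the stated bounds, since $\beta+c=\max(\beta+\nu,a)$.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:vcg}}\label{app:vcg}

We use the following test for dominance. When bidder $i$ switches from $b_i$ to another vector, let $\Delta W$ and $\Delta P$ be the changes in her value and payment. Call the switch \emph{safe} if $\Delta W\ge0$ and $\Delta W\ge\Delta P$ against all competing bids. A safe switch preserves feasibility, and it changes $\wel_i-\lambda_i\rev_i$ by
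\[
(1-\lambda_i)\Delta W+\lambda_i(\Delta W-\Delta P)\ge0.
\]
So a safe switch dominates $b_i$ if it has a \emph{witness}: competing bids against which $b_i$ is feasible, $\Delta W>0$ and $\Delta W>\Delta P$.

\begin{proof}[Proof of Lemma~\ref{lem:vcg}]
Raising a bid $b_{i,j}<v_{i,j}$ to $v_{i,j}$ is safe. Indeed, when $i$ holds layer $(j,k)$, the threshold $t_{j,k}$ is the $k$-th highest competing score (or $0$), which does not depend on her bid. So she keeps her old layers at their old prices, and pays at most $v_{i,j}$ per unit for new ones. For a witness, it suffices that $b_i$ has the same outcome as under $b$ and that the raise gains a layer at a unit price below $v_{i,j}$. We find such a witness whenever (a) or (b) fails, which contradicts $b\in\Theta$. We drop the index $j$, so $b_i$ now denotes the bid in that auction.

(a) Suppose that $i\in S_s$ and $b_i<r_i$. Leave the competing bids unchanged. Bidder $i$ holds nothing in this auction, and $t_s-z_i\le b_i<r_i$. The raise therefore gains layer $s$ at the unit price $r_i<v_i$.

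(b) Suppose that $h\in S_k$, $i\notin S_k$ and
\[
\max(t_k,\ r_h+z_h)=\pi_{h,k}+z_h<v_i+z_i.
\]
Then $b_i<v_i$, because $b_i+z_i\le t_k$. If the score of $h$ is at least $v_i+z_i$, lower her bid until her score lies strictly between the two sides of this inequality. The set $S_k$ and the ranks and scores outside it do not change, so neither does the outcome of $i$. Now $h$ and all bidders outside $S_k$ score below $v_i+z_i$, so at most $k-1$ competitors reach that score. The raise therefore gains layer $k$ at a unit price below $v_i$.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:gsp}}\label{app:gsp}

\begin{proof}[Proof of Lemma~\ref{lem:gspu}]
If (a) or (b) fails, the preceding proof gives a bidder $i$ with $b_{i,j}<v_{i,j}$, so $\delta_i<1$. Let her switch to $\delta_i=1$. Against any competing bids, both vectors are feasible, since she never pays more per unit than she bids. Her value does not decrease in any auction.

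GSP allocates as VCG does, so her value strictly increases against the competing bids constructed in that proof. These bids can be kept uniform by lowering $\delta_h$ in place of the single bid $b_{h,j}$. As $\lambda_i=0$, the new vector dominates the old one, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clear}]
Suppose that $b_{i,j}<r_{i,j}$, so that $i$ wins nothing in auction $j$ whatever the others bid. Raising this bid to $r_{i,j}$ is safe, because she then pays at most $r_{i,j}<v_{i,j}$ per unit. For a witness, let the competitors bid $0$ in auction $j$ and keep their other bids. Her old outcome is the same as under $b$, and the raise wins the first slot at a unit price of at most $r_{i,j}$. This contradicts $b\in\Theta$.
\end{proof}

\xhdr{Eager reserves.}
The corollaries also hold if bidders below their reserves are removed before ranking. Define $S_{j,k}$ and $t_{j,k}$ using the remaining bidders. In place of condition 2, the proof of Lemma~\ref{lem:main} under $3'$ needs only $|S_{j,k}|=\min(k,n)$. If this fails, then some bidder $i$ was removed and fewer than $s_j$ remain. Raising her bid to $v_{i,j}$ gains layer $(j,s_j)$ at the unit price $r_{i,j}$, and this replaces argument (a). Argument (b) still applies, because a removed bidder also bids below her value and $h$ continues to clear her reserve. Lemma~\ref{lem:gspu} follows as before. The proof of Lemma~\ref{lem:clear} is unchanged, and it shows that in its setting nobody is removed.

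\end{document}
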